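# A short proof of the stable recovery of electromagnetic potentials in an infinite waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Kian and Soussi that the Dirichlet-to-Neumann map of an infinite cylinder determines a non-compactly supported magnetic field with logarithmic stability. The amplitudes of our complex geometric optics solutions are concentrated near a plane crossing the cylinder. They are square integrable and solve the transport equation exactly. The proof uses no pseudodifferential calculus and no truncation along the axis, and an $L^1$ bound replaces the weighted and pointwise decay assumptions. It also gives a single logarithm for the electric potential.

**Keywords:** Inverse problems, electromagnetic potential, closed waveguide, stability, Carleman estimate.

**Mathematics subject classification:** 35R30, 35J15.

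## 1. Introduction

### 1.1. Statement of the problem

Let $\omega\subset\mathbb R^2$ be a bounded, simply connected domain of class $\mathcal C^3$. Put $\Omega=\omega\times\mathbb R$ and $\Gamma=\partial\Omega$, and write $x=(x',x_3)$. For $A\in W^{1,\infty}(\Omega)^3$ and $q\in L^\infty(\Omega)$, set
$$L_{A,q}=-\Delta-2iA\cdot\nabla-i\operatorname{div}A+|A|^2+q .$$
The transpose of $L_{A,q}$ for the bilinear pairing $\int uv\,dx$ is $L_{-A,q}$.

Suppose that $0$ is not in the spectrum of $L_{A,q}$ on $L^2(\Omega)$ with Dirichlet boundary condition. Each $f\in H^{3/2}(\Gamma)$ is then the trace of a unique $u\in H^2(\Omega)$ with $L_{A,q}u=0$. The Dirichlet-to-Neumann (DN) map is
$$\Lambda_{A,q}f=(\partial_\nu+iA\cdot\nu)u|_\Gamma ,$$
where $\nu$ is the outward unit normal. The problem is to recover from it, stably, the magnetic field $dA$, which we identify with $\operatorname{curl}A$, and the electric potential $q$.

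### 1.2. Motivations

This version of Calderón's problem models the detection of impurities in a long guide. Its specific difficulty is that the usual complex geometric optics (CGO) solutions are not square integrable in $\Omega$, so the DN map cannot be applied to their traces. We show that the geometry of the cylinder offers a simple way around this.

### 1.3. Known results

In bounded domains, the CGO method is due to Sylvester and Uhlmann [SU]. Uniqueness for the magnetic field was proved in [Su, NSU, KU], and stability in [Tz, CP]. For partial data we refer to [B, DKSU] and to the recent work [ZY].

In a waveguide, Kian [Ki1, Ki2] proved uniqueness for coefficients that are neither compactly supported nor periodic. Stability was then obtained by Soussi [So] for $A=0$, and by Kian and Soussi [KS] for magnetic operators. These four papers make the CGO solutions square integrable by truncating them along the axis. We know of no proof of the magnetic stability estimate other than that of [KS].

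### 1.4. Statement of the main results

Write
$$\gamma=\|\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}\|_{\mathcal B(H^{3/2}(\Gamma),L^2(\Gamma))}.$$
If $\gamma=0$, the right-hand sides below are understood to be $0$.

**Theorem 1.1.** *For $j=1,2$, let $A_j\in W^{1,\infty}(\Omega)^3\cap H^2(\Omega)^3$ and $q_j\in L^\infty(\Omega)$, with $0$ not in the Dirichlet spectrum of $L_{A_j,q_j}$. Assume that $A_1-A_2$ and its first derivatives vanish on $\Gamma$, and that*
$$\sum_{j=1}^2\big(\|A_j\|_{W^{1,\infty}(\Omega)}+\|A_j\|_{H^2(\Omega)}+\|q_j\|_{L^\infty(\Omega)}\big)\le M,\qquad \|A_1-A_2\|_{L^1(\Omega)}\le M .$$
*Then, with $C$ depending only on $\Omega$ and $M$,*
$$\|dA_1-dA_2\|_{L^2(\Omega)}\le C\big[\ln(3+\gamma^{-1})\big]^{-1/20}.$$

This contains [KS, Theorem 1.1]. That theorem also assumes $A_j\in W^{2,1}\cap W^{2,\infty}$, a bound on $\int_\Omega\langle x_3\rangle^s|A_1-A_2|\,dx$ for some $s\in(0,1/2)$, and a decaying pointwise majorant of $A_1-A_2$. Its proof gives the exponent $s/62$.

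The other results of [KS] follow with little extra work.

**Theorem 1.2.** *Assume in addition that $\operatorname{div}A_1=\operatorname{div}A_2$ and $\|q_1-q_2\|_{L^1(\Omega)}+\|q_1-q_2\|_{H^1(\Omega)}\le M$. Then, with $C$ depending only on $\Omega$ and $M$,*
$$\|q_1-q_2\|_{L^2(\Omega)}\le C\big[\ln(3+\gamma^{-1})\big]^{-1/1600}.$$

**Theorem 1.3.** *Let $\Gamma_0\subset\partial\omega$ be open and nonempty, and let $\mathcal W\subset\omega$ be a neighborhood of $\partial\omega$. Suppose that $A_1=A_2$ and $q_1=q_2$ in $\mathcal W\times\mathbb R$. Then Theorems 1.1 and 1.2 hold with $\gamma$ replaced by*
$$\gamma'=\|\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}\|_{\mathcal B(H^{3/2}(\Gamma),L^2(\Gamma_0\times\mathbb R))},$$
*and with $C$ depending also on $\Gamma_0$ and $\mathcal W$.*

These two statements contain [KS, Theorems 1.2–1.4], where the estimates for $q_1-q_2$ are doubly logarithmic.

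Our proof of Theorem 1.1 simplifies that of [KS] in three ways.

1. **The amplitude.** The cutoff $\psi(\rho^{-1/4}x_3)$ of [KS] violates the transport equation and must be removed afterwards. We use instead a fixed profile $g(n\cdot x-t)$, which the transport operator annihilates. It is square integrable in $\Omega$ whenever $n_3\neq0$. The magnetic factor is controlled, uniformly in $n$, by one $L^2$ bound and the algebra property of $H^2$.
2. **The remainder.** In [KS], a Carleman estimate from [Ki2] is shifted to a Sobolev space of order $-2$ by pseudodifferential calculus. We need only an $L^2$ estimate for test functions. The bounds on derivatives then follow from the equation.
3. **The inversion.** Our solutions carry no Fourier frequency, so there is no frequency dependence to track and no splitting of frequency space to optimize. One integration over $n\in\mathbb S^2$ and one interpolation finish the proof.

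Several ideas are borrowed. Amplitudes concentrated near planes were used by Greenleaf and Uhlmann [GU], in bounded domains with $A=0$. The magnetic factor is that of Sun [Su], and the identity (2.5) that removes it is due to Eskin and Ralston [ER]; see also [KU, Ki2]. Estimate (2.4) is a strip analogue of [SU, Lemma 3.1]. The convexified weight and the duality argument follow [KSU, DKSU, Ki2]. Obtaining $H^2$ solutions by solving in a larger domain appears in [KLU].

We prove all of these steps in the form we need. Theorem 1.1 relies otherwise only on textbook facts: traces, Green's formula, Sobolev extension, and the fact that $H^2$ of a three-dimensional cylinder is a Banach algebra embedded in $L^\infty$ (see [AF]).

### 1.5. Outline

Section 2 constructs the CGO solutions, and Section 3.1 completes the proof of Theorem 1.1. Theorem 1.2 is proved in Section 3.2 and Theorem 1.3 in Section 4.

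## 2. CGO solutions

We write $\widehat F(\xi)=\int e^{-ix\cdot\xi}F(x)\,dx$ and $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$. Fix a cylinder $Q=\{|x'|<R\}\times\mathbb R$ containing $\overline\Omega$, and the profile
$$g(s)=(1+|s|)e^{-|s|},\qquad \widehat g(\tau)=4\langle\tau\rangle^{-4}.$$

Let $(\theta,\eta,n)$ be an orthonormal basis of $\mathbb R^3$ with $\theta_3=0$ and $n_3\ne0$. Every $n\in\mathbb S^2$ with $n_3\neq0$ belongs to such a basis. For $t\in\mathbb R$, put
$$\zeta=\theta+i\eta,\qquad G(x)=g(n\cdot x-t).$$
Then $\zeta\cdot\zeta=0$, and $|\theta\cdot x|<R$ in $Q$. Moreover,
$$\zeta\cdot\nabla G=0,\qquad \|G\|_{H^2(Q)}\le C|n_3|^{-1/2}. \tag{2.1}$$
The bound follows from $g\in H^2(\mathbb R)$ by integrating first in $x_3$.

Let $B\in W^{1,\infty}(\mathbb R^3)^3\cap H^2(\mathbb R^3)^3$ vanish outside $Q$, and let $p\in L^\infty(Q)$. In this section, $C$ and $\rho_0$ depend only on $\omega$, $R$ and an upper bound for these norms of $B$ and $p$. They do not depend on the basis, on $t$ or on $\rho$. Define
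$$\Phi_B(x)=\frac{-i}{2\pi}\int_{\mathbb R^2}\frac{\zeta\cdot B(x-s_1\theta-s_2\eta)}{s_1+is_2}\,ds_1ds_2 .$$
This function is linear in $B$. It is unchanged when $\zeta$ is replaced by $-\zeta$, as the substitution $s\mapsto-s$ shows.

**Theorem 2.1.** *There is $\rho_0\ge1$ such that, for $\rho\ge\rho_0$, the equation $L_{B,p}u=0$ has a solution $u=e^{\rho\zeta\cdot x}(a+r)\in H^2(\Omega)$ with $a=Ge^{\Phi_B}$ and*
$$\|a\|_{H^2(\Omega)}+\rho\|r\|_{L^2(\Omega)}+\|r\|_{H^1(\Omega)}+\rho^{-1}\|r\|_{H^2(\Omega)}\le C|n_3|^{-1/2}. \tag{2.2}$$

### 2.1. Principal part

**Lemma 2.2.** *We have*
$$\zeta\cdot\nabla\Phi_B=-i\zeta\cdot B, \tag{2.3}$$
$$\|\Phi_B\|_{H^k(Q)}\le C\|B\|_{H^k(\mathbb R^3)},\qquad k=0,1,2, \tag{2.4}$$
$$\int_Q(\zeta\cdot B)\,e^{\Phi_B}G^2\,dx=\int_Q(\zeta\cdot B)\,G^2\,dx. \tag{2.5}$$

*Proof.* Write $x=y_1\theta+y_2\eta+y_3n$, $z=y_1+iy_2$, $F=-i\zeta\cdot B$ and $\Phi=\Phi_B$. Since $n_3\ne0$, each slab $\{|y_3|\le T\}$ meets $Q$ in a bounded set. So, on each plane $\{y_3=\text{const}\}$, the function $F$ is Lipschitz and compactly supported, and $\Phi$ is its convolution with $1/(2\pi z)$. This kernel is a fundamental solution of $\partial_{y_1}+i\partial_{y_2}=\zeta\cdot\nabla$, which gives (2.3).

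For $s_1\ne0$, convolution in $y_2$ with $\frac1{2\pi(s_1+iy_2)}$ is the Fourier multiplier $\operatorname{sgn}(s_1)e^{s_1\tau}\mathbf 1_{\{s_1\tau<0\}}$, whose modulus is at most $1$. Hence, for every $y_1$,
$$\|\Phi(y_1,\cdot)\|_{L^2(\mathbb R^2)}\le\int_{-R}^R\|F(s,\cdot)\|_{L^2(\mathbb R^2)}\,ds\le\sqrt{2R}\,\|F\|_{L^2(\mathbb R^3)} .$$
As $Q\subset\{|y_1|<R\}$, we get $\|\Phi\|_{L^2(Q)}\le2R\|F\|_{L^2(\mathbb R^3)}$. Convolution commutes with derivatives, so (2.4) follows.

Finally, (2.3) gives
$$F(e^\Phi-1)=(\partial_{y_1}+i\partial_{y_2})(e^\Phi-1-\Phi).$$
On each plane, $\Phi=O(|z|^{-1})$ at infinity, so $e^\Phi-1-\Phi=O(|z|^{-2})$. By the divergence theorem on large discs, $F(e^\Phi-1)$ has integral zero over the plane. This function is bounded on $Q$ by (2.4), and $G^2\in L^1(Q)$ depends only on $y_3$. Multiplying by $G^2$ and integrating in $y_3$ gives (2.5). $\square$

Since $H^2(Q)$ is a Banach algebra, (2.1), (2.3) and (2.4) show that $a=Ge^{\Phi_B}$ satisfies
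$$\zeta\cdot(\nabla+iB)a=0,\qquad \|a\|_{H^2(Q)}\le e^{C\|\Phi_B\|_{H^2(Q)}}\|G\|_{H^2(Q)}\le C|n_3|^{-1/2}. \tag{2.6}$$

### 2.2. Carleman estimate

In the rest of Section 2, $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(Q)$, and $y=\theta\cdot x$.

**Proposition 2.3.** *There is $\rho_0\ge1$ such that, for $\rho\ge\rho_0$ and $v\in\mathcal C_0^\infty(Q)$,*
$$\rho\|e^{\rho y}v\|+\|e^{\rho y}\nabla v\|\le C\|e^{\rho y}L_{B,p}v\| .$$

*Proof.* Let $\lambda\ge1$ and $\rho\ge2\lambda(R+1)$, and put $\varphi(y)=\rho y+\lambda y^2/2$. Then $\varphi'\ge\rho/2\ge\lambda$ in $Q$. With $w=e^\varphi v$ we have $e^\varphi\Delta v=Sw-Tw$, where
$$S=\Delta+\varphi'^2,\qquad T=2\varphi'\partial_y+\lambda,\qquad TS-ST=4\lambda(\varphi'^2-\partial_y^2).$$
Since $S$ is symmetric and $T$ is antisymmetric,
$$\|e^\varphi\Delta v\|^2=\|Sw\|^2+\|Tw\|^2+((TS-ST)w,w)\ge\|Sw\|^2+4\lambda\|\varphi'w\|^2 .$$
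Also, because $\lambda\|w\|\le\|\varphi'w\|$,
$$\lambda\|\nabla w\|^2=\lambda\|\varphi'w\|^2-\lambda(Sw,w)\le\|Sw\|^2+2\lambda\|\varphi'w\|^2 .$$
Set $N^2=\|\nabla w\|^2+\|\varphi'w\|^2$. These two inequalities and the identity $e^\varphi\nabla v=\nabla w-\varphi'w\,\theta$ give
$$\sqrt\lambda\,N\le\|e^\varphi\Delta v\|\le\|e^\varphi L_{B,p}v\|+C_1N,$$
with $C_1$ independent of $\lambda$ and $\rho$. Fix $\lambda=(C_1+1)^2$. Then $N\le\|e^\varphi L_{B,p}v\|$, and the claim follows because $1\le e^{\varphi-\rho y}\le e^{\lambda R^2/2}$ in $Q$. $\square$

### 2.3. Remainder term

*Proof of Theorem 2.1.* Since $\zeta\cdot\zeta=0$,
$$P:=e^{-\rho\zeta\cdot x}L_{B,p}\,e^{\rho\zeta\cdot x}=L_{B,p}-2\rho\,\zeta\cdot(\nabla+iB).$$
By (2.6), we must solve $Pr=f$, where $f=-L_{B,p}a$ and $\|f\|\le C|n_3|^{-1/2}$.

The transpose of $P$ is $P^t=e^{\rho\zeta\cdot x}L_{-B,p}\,e^{-\rho\zeta\cdot x}$. Proposition 2.3, applied to $L_{-B,p}$ and $v=e^{-\rho\zeta\cdot x}h$, gives $\rho\|h\|\le C\|P^th\|$ for $h\in\mathcal C_0^\infty(Q)$. So the linear form $P^th\mapsto\int_Qfh\,dx$ is well defined and has norm at most $C\rho^{-1}\|f\|$. The Hahn–Banach and Riesz theorems provide $r\in L^2(Q)$ with
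$$Pr=f\ \text{ in }\mathcal D'(Q),\qquad \rho\|r\|\le C\|f\|.$$

It remains to estimate the derivatives of $r$. The equation reads $\Delta r=\operatorname{div}(br)+b_0r-f$, where $b=-2\rho\zeta-2iB$ and $|b_0|\le C\rho$. Thus, for any $\chi=\chi(x')\in\mathcal C_0^\infty(\{|x'|<R\})$,
$$\Delta(\chi r)=\operatorname{div}\big((\chi b+2\nabla\chi)r\big)+(\chi b_0-b\cdot\nabla\chi-\Delta\chi)r-\chi f\quad\text{in }\mathbb R^3. \tag{2.7}$$
The right-hand side has $H^{-1}(\mathbb R^3)$ norm at most $C_\chi(\rho\|r\|+\|f\|)$. Since $1-\Delta$ is an isomorphism from $H^{k+2}(\mathbb R^3)$ onto $H^{k}(\mathbb R^3)$, it follows that $\|\chi r\|_{H^1}\le C_\chi\|f\|$.

Now fix $\chi$ equal to $1$ on $\omega$. The last bound, used with a larger cutoff, controls $r$ in $H^1$ near the support of $\chi$. The right-hand side of (2.7) therefore has $L^2$ norm at most $C\rho\|f\|$, and $\|\chi r\|_{H^2}\le C\rho\|f\|$. This proves (2.2). $\square$

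## 3. Stability results on the whole boundary

Put $A=A_1-A_2$ and $q=q_1-q_2$, and extend $A$, $q_1$, $q_2$ by zero. The boundary assumption gives $A\in W^{1,\infty}(\mathbb R^3)^3\cap H^2(\mathbb R^3)^3$. Using Stein's extension operator and a cutoff in $x'$, extend $A_2$ to an element of the same space that vanishes outside $Q$ and has norm at most $CM$. Extend $A_1$ as $A_2+A$.

In this section, $C$ depends only on $\Omega$ and $M$. For $\gamma>1$, both theorems follow from the a priori bounds. Since $\gamma$ will serve only as an upper bound for the operator norm, the case $\gamma=0$ follows by a limit. We may therefore assume $0<\gamma\le1$, and we set
$$\varepsilon=1/\ln(3+\gamma^{-1})\in(0,1).$$

### 3.1. Recovery of the magnetic field

Write $L_j=L_{A_j,q_j}$. Apply Theorem 2.1 to $(A_1,q_1,\zeta)$ and to $(-A_2,q_2,-\zeta)$. We obtain solutions of $L_1u_1=0$ and $L_2^tu_2=0$ of the form
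$$u_1=e^{\rho\zeta\cdot x}v_1,\qquad u_2=e^{-\rho\zeta\cdot x}v_2,\qquad v_j=a_j+r_j,\qquad a_1a_2=e^{\Phi_A}G^2 .$$

Let $\tilde u\in H^2(\Omega)$ solve $L_2\tilde u=0$ with $\tilde u=u_1$ on $\Gamma$, and put $w=u_1-\tilde u$. On $\Gamma$ we have $w=0$ and, since $A=0$ there, $\partial_\nu w=(\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2})(u_1|_\Gamma)$. In $\Omega$,
$$L_2w=(L_2-L_1)u_1=2iA\cdot\nabla u_1+Vu_1,\qquad V=i\operatorname{div}A+|A_2|^2-|A_1|^2-q .$$
Green's formula and the trace theorem give
$$\Big|\int_\Omega(L_2w)\,u_2\,dx\Big|=\Big|\int_\Gamma(\partial_\nu w)\,u_2\,d\sigma\Big|\le C\gamma\|u_1\|_{H^2(\Omega)}\|u_2\|_{H^2(\Omega)}. \tag{3.1}$$

By (2.2), the right-hand side is at most $C\gamma e^{c\rho}/|n_3|$, with $c=2R+2$. We restrict $\rho$ to the range
$$\rho_0\le\rho\le\rho_0+\frac1{2c\varepsilon},$$
in which $\gamma e^{c\rho}\le C\gamma^{1/2}\le C\varepsilon\le C\rho^{-1}$.

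The integrand on the left of (3.1) equals $(2i\rho\,\zeta\cdot A+V)v_1v_2+2i(A\cdot\nabla v_1)v_2$. We have $|V|\le C$, and (2.2) gives
$$\rho\|v_1v_2-a_1a_2\|_{L^1(\Omega)}+\|v_2\nabla v_1\|_{L^1(\Omega)}\le C/|n_3| .$$
Replacing $v_1v_2$ by $a_1a_2$ and using (2.5) with $B=A$, we find
$$\Big|2i\rho\int_\Omega(\zeta\cdot A)G^2\,dx+\int_\Omega Ve^{\Phi_A}G^2\,dx\Big|\le\frac C{|n_3|}\big(\|A\|_{L^\infty}+\rho^{-1}\big). \tag{3.2}$$
The second integral is bounded by $C/|n_3|$. Taking the largest allowed $\rho$ and dividing by it yields
$$\Big|\int_{\mathbb R^3}\zeta\cdot A(x)\,g(n\cdot x-t)^2\,dx\Big|\le\frac{C\varepsilon}{|n_3|},\qquad t\in\mathbb R. \tag{3.3}$$
The same bound holds for $\bar\zeta$, since $\eta$ may be replaced by $-\eta$.

The next lemma turns (3.3) into a bound for the Fourier transform.

**Lemma 3.1.** *Let $n\in\mathbb S^2$ and $\|F\|_{L^1(\mathbb R^3)}\le m$. Suppose that $\big|\int F(x)g(n\cdot x-t)^2dx\big|\le\delta$ for all $t\in\mathbb R$. Then, with an absolute constant $C$,*
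$$\int_{\mathbb R}|\widehat F(\tau n)|^2\langle\tau\rangle^{-4}\,d\tau\le Cm^{3/2}\delta^{1/2}.$$

*Proof.* Since $\widehat g>0$,
$$2\pi\,\widehat{g^2}(\tau)\ge\int_{-1}^1\widehat g(\sigma)\,\widehat g(\tau-\sigma)\,d\sigma\ge C^{-1}\langle\tau\rangle^{-4}.$$
By Fourier inversion for the even function $g^2$,
$$\frac1{2\pi}\int_{\mathbb R}|\widehat F(\tau n)|^2\,\widehat{g^2}(\tau)\,d\tau=\iint F(x)\overline{F(y)}\,g(n\cdot x-n\cdot y)^2\,dx\,dy\le m\delta .$$
So the integral in the statement is at most $Cm\delta$. It is also at most $Cm^2$, because $|\widehat F|\le m$. Take the geometric mean of the two bounds. $\square$

*Proof of Theorem 1.1.* Apply the lemma to $\zeta\cdot A$ and $\bar\zeta\cdot A$, using (3.3). Since $|\zeta\cdot\widehat A|^2+|\bar\zeta\cdot\widehat A|^2=2|n\times\widehat A|^2$, we obtain
$$\int_{\mathbb R}|n\times\widehat A(\tau n)|^2\langle\tau\rangle^{-4}\,d\tau\le C\varepsilon^{1/2}|n_3|^{-1/2}.$$
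The function $|n_3|^{-1/2}$ is integrable on $\mathbb S^2$. In polar coordinates, therefore,
$$\|dA\|_{H^{-4}(\mathbb R^3)}^2\le C\int_{\mathbb S^2}\int_0^\infty|n\times\widehat A(\tau n)|^2\,\frac{\tau^4}{\langle\tau\rangle^{8}}\,d\tau\,dn\le C\varepsilon^{1/2}.$$
Hölder's inequality on the Fourier side now gives
$$\|dA\|_{L^2}\le\|dA\|_{H^{-4}}^{1/5}\,\|dA\|_{H^1}^{4/5}\le C\varepsilon^{1/20}.\qquad\square$$

### 3.2. Recovery of the electric potential

*Proof of Theorem 1.2.* Now $\operatorname{div}A=0$ in $\mathbb R^3$, so $\|\nabla A\|_{L^2}=\|dA\|_{L^2}\le C\varepsilon^{1/20}$. Poincaré's inequality in $x'$ and Agmon's inequality give
$$\|A\|_{L^2}\le C\varepsilon^{1/20},\qquad \|A\|_{L^\infty}\le C\|\nabla A\|_{L^2}^{1/2}\|A\|_{H^2}^{1/2}\le C\varepsilon^{1/40}.$$
In particular $|V+q|\le C\varepsilon^{1/40}$.

Take $\rho=\rho_0+\varepsilon^{-1/2}/(2c)$ in (3.2). By (3.3), the first term there is at most $C\varepsilon^{1/2}/|n_3|$. Hence
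$$\Big|\int_\Omega q\,e^{\Phi_A}G^2\,dx\Big|\le C\varepsilon^{1/40}/|n_3| .$$
Since $G$ and $\Phi_A$ are uniformly bounded in $\Omega$, estimate (2.4) with $k=0$ gives
$$\Big|\int_\Omega q\,(e^{\Phi_A}-1)G^2\,dx\Big|\le C\|q\|_{L^2}\|A\|_{L^2}\le C\varepsilon^{1/20}.$$
So Lemma 3.1 applies to $q$ with $\delta=C\varepsilon^{1/40}/|n_3|$. Integrating over $\mathbb S^2$ as before, we get $\|q\|^2_{H^{-3}(\mathbb R^3)}\le C\varepsilon^{1/80}$.

The function $q$ need not vanish on $\Gamma$. However, extension by zero is bounded from $H^1(\omega)$ to $H^{1/3}(\mathbb R^2)$ [Gr, Section 1.4.4], and it commutes with $\partial_{x_3}$. Thus $\|q\|_{H^{1/3}(\mathbb R^3)}\le CM$, and
$$\|q\|_{L^2}\le\|q\|_{H^{-3}}^{1/10}\,\|q\|_{H^{1/3}}^{9/10}\le C\varepsilon^{1/1600}.\qquad\square$$

## 4. Stability results from a subset of the boundary

This section follows the unique continuation strategy of [B, So, KS]. Shrink $\mathcal W$ to a connected collar of $\partial\omega$, with inner boundary $\Gamma^\sharp$, and put $\mathcal O=\mathcal W\times\mathbb R$.

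Like [KS], we quote the following Carleman estimate from [So, Appendix], with a constant subtracted from the weight. It is used only for Theorem 1.3. There is $\phi\in\mathcal C(\overline{\mathcal W})$, positive in $\mathcal W$ and zero on $\Gamma^\sharp$, such that for all large $\lambda$ and all $h\in H^2(\mathcal O)\cap H^1_0(\mathcal O)$,
$$\|e^{\lambda\phi}h\|_{L^2(\mathcal O)}+\|e^{\lambda\phi}\nabla h\|_{L^2(\mathcal O)}\le C\Big(\lambda^{-1/2}\|e^{\lambda\phi}\Delta h\|_{L^2(\mathcal O)}+\|e^{\lambda\phi}\partial_\nu h\|_{L^2(\Gamma_0\times\mathbb R)}\Big). \tag{4.1}$$
For large $\lambda$, lower order terms are absorbed, so $\Delta$ may be replaced by $L_2$.

*Proof of Theorem 1.3.* As before, we may assume $0<\gamma'\le1$. The measurements entered Section 3 only through (3.1). Moreover, $\ln(3+\gamma'^{-\mu})\ge\mu\ln(3+\gamma'^{-1})$ for $0<\mu<1$. It therefore suffices to prove (3.1) with $\gamma'^\mu$ in place of $\gamma$, for some $\mu\in(0,1)$ depending only on $\omega$, $\mathcal W$ and $\Gamma_0$.

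Choose $\Theta\in\mathcal C_0^\infty(\omega)$ equal to $1$ near $\omega\setminus\mathcal W$. Put $K=\operatorname{supp}\nabla\Theta\subset\mathcal W$ and
$$X=\|w\|_{L^2(K\times\mathbb R)}+\|\nabla w\|_{L^2(K\times\mathbb R)}.$$
Since $L_2w=0$ in $\mathcal O$, we have $L_2(\Theta w)=L_2w+[L_2,\Theta]w$. Integrating this against $u_2$, and using $L_2^tu_2=0$, gives
$$\Big|\int_\Omega(L_2w)\,u_2\,dx\Big|\le CX\|u_2\|_{L^2(\Omega)}. \tag{4.2}$$
By density, Proposition 2.3 applies to $\Theta w$. With $\rho=\rho_0$ it gives
$$\|\Theta w\|_{H^1(\Omega)}\le C\big(\|u_1\|_{H^2(\Omega)}+X\big). \tag{4.3}$$

Let $2\kappa=\min_K\phi>0$ and $\beta=\max\phi$. Choose a smooth $\chi(x')$ that vanishes near $\Gamma^\sharp$ and equals $1$ outside a neighborhood of $\Gamma^\sharp$ in which $\Theta=1$ and $\phi<\kappa$. In $\mathcal O$ we have $L_2(\chi w)=[L_2,\chi](\Theta w)$. So (4.1), applied to $h=\chi w$, yields
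$$e^{2\kappa\lambda}X\le C\big(e^{\kappa\lambda}\|\Theta w\|_{H^1(\Omega)}+e^{\beta\lambda}\gamma'\|u_1\|_{H^2(\Omega)}\big).$$
Insert (4.3). For $\lambda\ge\lambda_1$, with $\lambda_1$ large enough, the term in $X$ on the right is absorbed, and
$$X\le C\big(e^{-\kappa\lambda}+e^{\beta\lambda}\gamma'\big)\|u_1\|_{H^2(\Omega)} .$$
The choice $\lambda=\lambda_1+(\kappa+\beta)^{-1}\ln(1/\gamma')$ gives $X\le C\gamma'^\mu\|u_1\|_{H^2(\Omega)}$, with $\mu=\kappa/(\kappa+\beta)$. Together with (4.2), this is the required form of (3.1). $\square$
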